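\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\DR}{\operatorname{DR}}

\title[Lefschetz and vanishing theorems for twistor modules]{Lefschetz and vanishing theorems for twisted twistor $\sD$-modules}
\author{Claude}
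\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a Higgs sheaf to a mixed twistor $\sD$-module and an arbitrary $\Q$-divisor, and prove a Nadel-type vanishing for it. This removes the regularity, normal crossing and compatibility hypotheses from a theorem of Wei. For pure modules and semi-ample twists, where vanishing fails, we prove a hard Lefschetz theorem in every degree. We also obtain a Le Potier-type vanishing and a relative vanishing.
\end{abstract}

\maketitle

\section{Introduction}
Fix a complex projective manifold $X$ of dimension $n$ and the class $\omega\in H^1(X,\Omega^1_X)$ of an ample divisor. For a line bundle $L$, put $H^{p,q}(L)=H^q(X,\Omega^p_X\otimes L)$. When $p+q=n+k\geq n$, there is a Lefschetz map
\begin{equation}\label{E:classical}
\omega^k:H^{n-q,n-p}(L)\longrightarrow H^{p,q}(L).
\end{equation}
Three classical theorems say that it is surjective. For trivial $L$, this is the hard Lefschetz theorem. For ample $L$ and $k>0$, the target is zero by Kodaira-Akizuki-Nakano. For semipositive $L$ and $p=n$, it is due to Enoki, Takegoshi and Mourougane; see \cite{DPS}, where singular metrics are also treated.

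The first two have nonabelian versions. Hard Lefschetz holds for harmonic bundles \cite{Sim}, and for pure twistor $\sD$-modules \cite{Sab}, \cite{Moc11}. The vanishing holds for Hodge modules \cite{Sai}, for parabolic Higgs bundles \cite{AHL}, \cite{DH}, and, by the work of Wei \cite{W}, for regular mixed twistor $\sD$-modules. Wei also allows a twist by a $\Q$-divisor. For that, he needs its support to be normal crossing, and the Kashiwara-Malgrange filtrations along the components to be compatible.

In this paper, a \emph{twistor module} is the right $\sR_X$-module $\cM$ on $X\times\C_\lambda$ underlying an algebraic graded polarizable mixed twistor $\sD$-module \cite{Moc15}, regular or not. A \emph{Higgs sheaf} is a coherent module over $\sA_X=\operatorname{Sym}T_X$; an example is $\Xi\cM=\cM/\lambda\cM$. The complex $\DR\cF=\cF\otimes^L_{\sA_X}\cO_X$ of a Higgs sheaf $\cF$ lies in degrees $-n,\dots,0$.

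Let $D=B+C$ be a reduced divisor with arbitrary singularities, and let $\Delta$ be a $\Q$-divisor supported on $D$. In \S3 we construct a Higgs sheaf $\Xi_\Delta\cM$, equal to $\Xi\cM$ outside $D$. Locally, one multiplies $\cM$ by a multivalued function with divisor $-\Delta$, takes the $!$-extension along $B$ and the $*$-extension along $C$, and sets $\lambda=0$. Taking the minimal extension along $D$ instead gives $\Xi^{\min}_\Delta\cM$.

\begin{thm}\label{T:Nadel}
Let $\cM$ be a twistor module and $L$ a line bundle on $X$. Then
\begin{align*}
\HH^i(X,\DR\Xi_\Delta\cM\otimes L)&=0\ \text{ for } i>0,\ \text{ if } L-\Delta \text{ is ample};\\
\HH^i(X,\DR\Xi_\Delta\cM\otimes L)&=0\ \text{ for } i<0,\ \text{ if } \Delta-L \text{ is ample}.
\end{align*}
The same holds for $\Xi^{\min}_\Delta\cM$.
\end{thm}

By Ramanujam's example \cite[\S4.3]{Laz}, ample cannot be weakened to big and semi-ample, even for constant coefficients. However, the Lefschetz map remains surjective.

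\begin{thm}\label{T:HL}
Assume that $\cM$ is pure. For every $k\geq0$, the map
\[
\omega^k:\HH^{-k}(X,\DR\Xi^{\min}_\Delta\cM\otimes L)\longrightarrow
\HH^{k}(X,\DR\Xi^{\min}_\Delta\cM\otimes L)
\]
is surjective if $L-\Delta$ is semi-ample, and injective if $\Delta-L$ is semi-ample.
\end{thm}

For a vector bundle $E$, let $\pi:\PP(E)\to X$ be the bundle of one-dimensional quotients. We call $E\langle-\Delta\rangle$ ample if $\cO(1)-\pi^*\Delta$ is ample.

\begin{thm}\label{T:LP}
Let $\cM$ be a twistor module and $E$ a vector bundle of rank $r$. Then $\HH^i(X,\DR\Xi_\Delta\cM\otimes E)$ vanishes for $i\geq r$ if $E\langle-\Delta\rangle$ is ample, and for $i\leq-r$ if $E^*\langle\Delta\rangle$ is ample.
\end{thm}

\begin{remark}\label{R:compare}
Suppose that $\cM$ is regular, that $D$ is normal crossing, and that the compatibility condition of \cite{W} holds. Write $\Delta=\mathbf bB+\mathbf cC$. The logarithmic comparison in \cite[\S\S3--4]{W} identifies $\DR\Xi_\Delta\cM$ with the logarithmic complex of $\Xi\mathbf V^B_{<-\mathbf b}\mathbf V^C_{-\mathbf c}\cM(*D)$. Thus Theorem \ref{T:Nadel} contains the first half of \cite[Theorem 1.4]{W}. For the second half, replace $\Delta$ by $-\Delta$ and exchange $B$ and $C$.
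\end{remark}

Several ideas are borrowed. The passage from Artin vanishing to coherent vanishing through a Kummer local system is due to Esnault-Viehweg \cite{EV} and Saito \cite{Sai}, and Lemma \ref{L:clean} is a form of a lemma in \cite[\S4]{W}. For Hodge modules, twists by singular $\Q$-divisors and the corresponding vanishings appear in \cite{MP} and \cite{SY}. Combining a decomposition theorem with vanishing on the base goes back to Koll\'ar \cite{Kol}. Theorem \ref{T:LP} is deduced as in Schneider's proof of Le Potier's theorem \cite[\S7.3]{Laz}.

These results fall short of the harder problems around \cite{W}. They do not recover the $L^2$ vanishing for Nakano semipositive bundles. Nor do they give effective separation of tangent vectors, as Fujita's very ampleness conjecture asks. They are consequences of the Sabbah-Mochizuki theory, which we use as a black box.

In \S2 we state a relative vanishing and some special cases. The twisted modules are defined in \S3, and the basic vanishing for them is proved in \S4. The main theorems follow in \S5.

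\section{Relative vanishing and applications}
For a projective morphism $g:X\to S$ of smooth quasi-projective varieties and a Higgs sheaf $\cF$ on $X$, put
\[
g_\dagger\cF=Rg_*(\cF\otimes^L_{\sA_X}g^*\sA_S).
\]
Then $\DR g_\dagger\cF=Rg_*\DR\cF$.

\begin{thm}\label{T:relative}
Let $g$ be as above, with $\cM$, $L$, $\Delta$ given on $X$. Then $\cH^ig_\dagger(\Xi_\Delta\cM\otimes L)$ vanishes for $i>0$ if $L-\Delta$ is $g$-ample, and for $i<0$ if $\Delta-L$ is $g$-ample. The same holds for $\Xi^{\min}_\Delta\cM$.
\end{thm}

In the two corollaries, $X$ is again projective.

\begin{coro}\label{C:Higgs}
Let $(E,\theta)$ be a polystable Higgs bundle with vanishing Chern classes. Let $\Delta$ have simple normal crossing support $D$, possibly empty, and coefficients in $(0,1)$. Put
\[
K^\bullet=\bigl(E\otimes\Omega^\bullet_X(\log D)(-D)\otimes L,\ \theta\bigr).
\]
If $L-\Delta$ is semi-ample, then $\omega^k:\HH^{n-k}(X,K^\bullet)\to\HH^{n+k}(X,K^\bullet)$ is surjective for all $k\geq 0$. In particular, \eqref{E:classical} is surjective for every semi-ample $L$ and all $p+q\geq n$.
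\end{coro}

\begin{proof}
By \cite{Sim}, $(E,\theta)$ is harmonic, so it defines a smooth pure twistor module $\cM$. The coefficients of $\Delta$ are not integers, so the $!$-, $*$- and minimal extensions agree. Remark \ref{R:compare} gives $\DR\Xi^{\min}_\Delta\cM\otimes L\simeq K^\bullet[n]$, and Theorem \ref{T:HL} applies. For the last claim, take $E=\cO_X$, $\theta=0$, $D=0$, and separate the bidegrees.
\end{proof}

Semi-ample cannot be replaced by nef here, already for $p=n=2$; see the counterexample in \cite{DPS}.

\begin{coro}
Let $Y\subset X$ be an irreducible subvariety, and let $K_Y$ be the associated graded de Rham complex of its intersection cohomology Hodge module. If $L$ is semi-ample on $X$, then $\omega^k$ maps $\HH^{-k}(K_Y\otimes L)$ onto $\HH^k(K_Y\otimes L)$. If $E$ is an ample bundle of rank $r$ on $X$, then $\HH^i(K_Y\otimes E)=0$ for $i\geq r$.
\end{coro}

\begin{proof}
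The Rees module of a polarizable Hodge module is a pure twistor module, and $\Xi$ takes it to the associated graded module \cite{Sab}, \cite{Moc15}. Apply Theorems \ref{T:HL} and \ref{T:LP} with $D=0$.
\end{proof}

\section{Twisted modules and their Higgs sheaves}
In this section and the next, $X$ is smooth and quasi-projective. We use the following facts. For (F1)--(F4), see \cite[Chapters 3, 7, 11, 14]{Moc15}; for (F5), see also \cite{Sab} and \cite{Moc11}.

\begin{enumerate}
\item[(F1)] Mixed twistor $\sD$-modules form an abelian category, and their underlying modules have no $\cO_{\C_\lambda}$-torsion. Hence $\Xi$ is exact. For $\alpha\neq0$, the functor $\cM\mapsto\cM_\alpha=\cM/(\lambda-\alpha)\cM$ to holonomic $\sD$-modules is exact and faithful.

\item[(F2)] For projective $g$, each $\cH^ig_\dagger\cM$ is a twistor module. Since multiplication by $\lambda$ is injective on these modules, $\Xi\cH^ig_\dagger\cM=\cH^ig_\dagger\Xi\cM$.

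\item[(F3)] A twistor module $\cM$ on the complement of a hypersurface $H$ has functorial extensions $\cM[!H]\to\cM[*H]$. They are twistor modules, and depend only on the underlying $\sR$-module, locally on $X$. For generic $\alpha$ they specialize to the corresponding extensions of $\cM_\alpha$. If $H$ is smooth, then, locally in $\lambda$,
\[
\cM[!H]=V_{<0}\otimes_{V_0\sR_X}\sR_X,\qquad
\cM[*H]=V_{0}\otimes_{V_0\sR_X}\sR_X,
\]
where $V_\bullet$ is the Kashiwara-Malgrange filtration of $\cM(*H)$.

\item[(F4)] Twistor modules are preserved by smooth pull-back and by tensoring with a flat line bundle of finite order.

\item[(F5)] Such tensor products preserve purity. So does the minimal extension, the image of $\cM[!H]\to\cM[*H]$. If $\cM$ is pure, $g$ is projective and $\omega$ is ample, then $\omega^j:\cH^{-j}g_\dagger\cM\to\cH^jg_\dagger\cM$ is an isomorphism for all $j\geq0$. At $\lambda=0$, the Lefschetz operator is cup product with $\omega\in H^1(X,\Omega^1_X)$, up to a nonzero constant.
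\end{enumerate}

Let $u$ be a unit and $c\in\Q$. We write $\cM u^c$ for the tensor product of $\cM$ with the trivial line bundle carrying the $\lambda$-connection $\lambda(d+c\,du/u)$. It has the same underlying $\cO$-module as $\cM$, and the two actions of $\sR_X$ agree modulo $\lambda$. Therefore
\begin{equation}\label{E:unit}
\Xi(\cM u^c)=\Xi\cM.
\end{equation}
Analytically locally, multiplication by a branch of $u^c$ is an isomorphism $\cM u^c\to\cM$. It follows that twisting by a unit on $X$ commutes with the extensions in (F3). For the same reason, twisting by a unit on $S$ commutes with $\cH^ig_\dagger$, compatibly with \eqref{E:unit}.

\begin{definition}
Choose $N>0$ with $N\Delta$ integral. On a Zariski open set where $N\Delta=\operatorname{div}f$, put
\[
\Xi_\Delta\cM=\Xi\bigl((\cM|_{X\setminus D}\,f^{-1/N})[!B][*C]\bigr).
\]
Two choices of $f$ differ by a unit, so these sheaves glue by \eqref{E:unit}. The result does not depend on $N$. We define $\Xi^{\min}_\Delta\cM$ in the same way, using the minimal extension along $D$.
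\end{definition}

The local $\sR$-modules themselves need not glue. The next notion records their failure to do so, in a form that is stable under direct image.

\begin{definition}
Let $A$ be a line bundle, $W\subset H^0(X,A)$ a finite-dimensional base point free subspace, and $c\in\Q$. For $0\neq s\in W$, put $X_s=\{s\neq0\}$. A \emph{$(W,c)$-system} $\cN$ consists of twistor modules $\cN_s$ on the $X_s$, together with isomorphisms of $\sR$-modules
\[
\cN_{s'}\simeq\cN_s\,(s'/s)^{-c}\quad\text{on } X_s\cap X_{s'},
\]
satisfying the cocycle condition. By \eqref{E:unit}, the $\Xi\cN_s$ glue to a Higgs sheaf $\Xi\cN$ on $X$.
\end{definition}

\begin{lemma}\label{L:system}
Let $N\Delta$ be integral, let $e=\pm1$, and suppose that $A=eN(L-\Delta)$ is generated by $W$. Then both $\Xi_\Delta\cM\otimes L$ and $\Xi^{\min}_\Delta\cM\otimes L$ are of the form $\Xi\cN$ for a $(W,e/N)$-system $\cN$. In the second case, the $\cN_s$ are pure if $\cM$ is.
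\end{lemma}

\begin{proof}
Let $\sigma$ be the canonical rational section of $\cO_X(N\Delta)$. For $0\neq s\in W$, the section $\sigma s^e$ trivializes $L^N$ on $X_s\setminus D$. There is a unique connection $\nabla_s$ on $L|_{X_s\setminus D}$ that makes it flat, and $\nabla_s$ has finite order. Let $\cN_s$ be the extension of $\cM\otimes(L,\nabla_s)$ to $X_s$, of type $[!B][*C]$ in the first case and minimal in the second.

In a local frame $\ell$ of $L$, write $\sigma s^e=f\ell^N$. Then $\nabla_s\ell=-\frac1N\frac{df}{f}\ell$, so $\cM\otimes(L,\nabla_s)=\cM f^{-1/N}$. Moreover $\operatorname{div}f=N\Delta$ on $X_s$. Replacing $s$ by $s'$ multiplies $f$ by $(s'/s)^e$, which gives the gluing isomorphisms. Modulo $\lambda$, we obtain the local pieces of $\Xi_\Delta\cM$, respectively $\Xi^{\min}_\Delta\cM$, and a change of frame acts on them by the transition function of $L$. Purity follows from (F5).
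\end{proof}

\section{The Kummer twist along a general hypersurface}
Let $\cM$ be a twistor module. A general member $H$ of a base point free linear system is smooth and strictly non-characteristic for $\cM$; see \cite[\S3.7]{Sab}, \cite[\S14.3]{Moc15}. For such an $H$, with local equation $t$, the Kashiwara-Malgrange filtration of $\cM(*H)$ jumps only at integers, and
\begin{equation}\label{E:V}
V_j=t^{-j-1}\cM .
\end{equation}

\begin{lemma}\label{L:clean}
For $0<|c|<1$, we have $(\cM t^{-c})[!H]=(\cM t^{-c})[*H]$. The Higgs sheaf of this module is naturally isomorphic to $\Xi(\cM[!H])$ if $c>0$, and to $\Xi(\cM[*H])$ if $c<0$.
\end{lemma}

\begin{proof}
We have $V_a(\cM t^{-c})=(V_{a-c})t^{-c}$. By \eqref{E:V}, this filtration has no jump at $a=0$, so the two extensions agree by (F3). Their common lattice is $\cM=V_{<0}$ if $c>0$, and $t^{-1}\cM=V_0$ if $c<0$. The action of $V_0\sR_X$ on it is changed only by adding a constant multiple of $\lambda$ to $t\eth_t$. This change disappears modulo $\lambda$. Finally, the tensor products in (F3) commute with reduction modulo $\lambda$.
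\end{proof}

\begin{prop}\label{P:key}
Let $g:X\to S$ be projective, with $S$ smooth and affine. Let $A$ be ample, and let $\cN$ be a $(W,c)$-system. Then $\cH^ig_\dagger\Xi\cN$ vanishes for $i>0$ if $0<c<1$, and for $i<0$ if $-1<c<0$.
\end{prop}

\begin{proof}
Assume that $0<c<1$. Fix a finite cover of $X$ by sets $X_{s'}$. We call a divisor non-characteristic for a system if it is strictly non-characteristic on each set of this cover. For any divisor $H$, the modules $\cN_s[!H]$ again form a system $\cN[!H]$.

\emph{Step 1.} Let $H=\{s=0\}$, with $s\in W$, be smooth and non-characteristic for $\cN$. We claim that
\begin{equation}\label{E:step}
\cH^ig_\dagger\Xi(\cN[!H])=0\quad\text{for } i>0 .
\end{equation}
Let $\widetilde\cN$ be the $!$-extension of $\cN_s$ from $X_s$ to $X$. It is an honest twistor module on $X$. On $X_{s'}$, the function $t=s/s'$ is an equation of $H$, and $\widetilde\cN=(\cN_{s'}t^{-c})[!H]$. Lemma \ref{L:clean} shows that $\widetilde\cN=\widetilde\cN[*H]$, and gives an isomorphism
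\[
\Xi\widetilde\cN\simeq\Xi(\cN[!H])
\]
on each $X_{s'}$. These isomorphisms come from identifying $\cN_{s'}$ with the lattice $V_{<0}\widetilde\cN(*H)$. By the cocycle condition, they agree on overlaps.

For generic $\alpha$, the $\sD$-module $\widetilde\cN_\alpha$ is the direct image of its restriction to $X_s$. The variety $X_s$ is affine, and the direct image of $\sD$-modules under an affine morphism is right exact. Hence $(\cH^ig_\dagger\widetilde\cN)_\alpha=0$ for $i>0$. By (F1) and (F2), both $\cH^ig_\dagger\widetilde\cN$ and $\cH^ig_\dagger\Xi\widetilde\cN$ vanish. This proves \eqref{E:step}.

\emph{Step 2.} Choose general members $H_0,\dots,H_n$ of $|W|$, one after another, and put $H_I=\sum_{j\in I}H_j$. We may assume that $H_0\cap\dots\cap H_n=\emptyset$, and that $H_j$ is smooth and non-characteristic for $\cN[!H_I]$ whenever $I\subset\{0,\dots,j-1\}$. Consider the \v Cech complex
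\[
0\to\cN[!H_{\{0,\dots,n\}}]\to\dots\to\bigoplus_{|I|=2}\cN[!H_I]\to\bigoplus_{|I|=1}\cN[!H_I]\to\cN\to0 .
\]
On each $X_{s'}$ and at a generic $\alpha$, it is the resolution of a holonomic $\sD$-module attached to the open cover $\{X\setminus H_j\}$. By (F1), it is exact, and remains so after applying $\Xi$.

If $j=\max I$, then $\cN[!H_I]=\cN[!H_{I\setminus\{j\}}][!H_j]$, so Step 1 applies to this term. Thus $\Xi\cN$ has a finite left resolution by sheaves with $\cH^ig_\dagger=0$ for $i>0$. The first assertion follows.

If $-1<c<0$, Lemma \ref{L:clean} gives $\Xi\widetilde\cN\simeq\Xi(\cN[*H])$. Since $\widetilde\cN_\alpha$ is a $!$-extension from an affine variety, duality gives $(\cH^ig_\dagger\widetilde\cN)_\alpha=0$ for $i<0$. Now use the right \v Cech resolution of $\cN$ by the $\cN[*H_I]$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorems \ref{T:Nadel} and \ref{T:relative}]
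Theorem \ref{T:Nadel} is the case of Theorem \ref{T:relative} where $S$ is a point. The latter is local on $S$, so we may take $S$ affine. Let $e=\pm1$ be the sign for which $e(L-\Delta)$ is $g$-ample. Choose $N\geq2$ such that $N\Delta$ is integral and $A=eN(L-\Delta)$ is ample and globally generated. Apply Proposition \ref{P:key} to the system of Lemma \ref{L:system}, for which $c=e/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:HL}]
Suppose that $L-\Delta$ is semi-ample. Choose $N\geq2$ such that $N\Delta$ is integral and $A=N(L-\Delta)$ is globally generated. Let $f:X\to P$ be the morphism to projective space defined by $W=H^0(X,A)$. By Lemma \ref{L:system},
\[
\cF:=\Xi^{\min}_\Delta\cM\otimes L=\Xi\cN
\]
for a $(W,1/N)$-system $\cN$ of pure modules. Put $\cG^j=\cH^jf_\dagger\cF$.

We have $X_s=f^{-1}(P_s)$, and the units $s'/s$ come from $P$. So the modules $\cH^jf_\dagger\cN_s$ form a $(W,1/N)$-system on $P$, for the line bundle $\cO_P(1)$. By (F2), its Higgs sheaf is $\cG^j$. Proposition \ref{P:key} gives
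\begin{equation}\label{E:base}
\HH^a(P,\DR\cG^j)=0\quad\text{for } a>0 \text{ and all } j .
\end{equation}

Cup product with $\omega$ is a morphism $f_\dagger\cF\to f_\dagger\cF[2]$ in the derived category of $\sA_P$-modules. By (F5), applied over each $P_s$ and reduced modulo $\lambda$, the maps $\omega^j:\cG^{-j}\to\cG^j$ are isomorphisms. Deligne's criterion \cite{Del} then shows that the spectral sequence
\[
E_2^{a,j}=\HH^a(P,\DR\cG^j)\Longrightarrow\HH^{a+j}(X,\DR\cF)
\]
degenerates at $E_2$.

The map $\omega^k:\HH^{-k}\to\HH^k$ respects the finite filtrations indexed by $a$. On the graded pieces it is the map $E_2^{a,-k-a}\to E_2^{a,k-a}$. For $a>0$, the target is zero by \eqref{E:base}. For $a\leq0$, the composition
\[
\cG^{a-k}\xrightarrow{\ \omega^{-a}\ }\cG^{-k-a}\xrightarrow{\ \omega^k\ }\cG^{k-a}
\]
is an isomorphism. Hence the second arrow is a split surjection, and it remains surjective after applying $\HH^a(P,\DR(-))$. So $\omega^k$ is surjective on all graded pieces, and is therefore surjective.

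If $\Delta-L$ is semi-ample, use $A=N(\Delta-L)$ and $c=-1/N$. Then $E_2^{a,j}=0$ for $a<0$. For $a\geq0$, the composition
\[
\cG^{-k-a}\xrightarrow{\ \omega^{k}\ }\cG^{k-a}\xrightarrow{\ \omega^a\ }\cG^{k+a}
\]
is an isomorphism. Thus $\omega^k$ is injective on all graded pieces, and hence injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LP}]
Assume that $E\langle-\Delta\rangle$ is ample. Let $\cM'$ be the pull-back of $\cM$ under $\pi:\PP(E)\to X$, and pull back $B$, $C$ and $\Delta$ as well. Since $\pi$ is locally a product, pull-back commutes with the twists and extensions of \S3. Thus
\[
\Xi_{\pi^*\Delta}\cM'=\pi^*\Xi_\Delta\cM\otimes\Omega^{r-1}_\pi,
\]
and vertical vector fields act on it by zero. It follows that $\DR\Xi_{\pi^*\Delta}\cM'$ has a finite filtration with graded pieces
\[
L\pi^*(\DR\Xi_\Delta\cM)\otimes\Omega^j_\pi[r-1-j],\qquad 0\leq j\leq r-1 .
\]
By Bott's formula, $R\pi_*\Omega^j_\pi(1)$ is $E$ for $j=0$, and zero otherwise. The projection formula gives
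\[
R\pi_*\bigl(\DR\Xi_{\pi^*\Delta}\cM'\otimes\cO(1)\bigr)\simeq\DR\Xi_\Delta\cM\otimes E\,[r-1].
\]
By Theorem \ref{T:Nadel}, the left side has no hypercohomology in positive degrees. This is the first assertion.

For the second, work on $\PP(E^*)$ with the line bundle $\cO(-1)$. Now $R\pi_*\Omega^j_\pi(-1)$ is $E[1-r]$ for $j=r-1$, and zero otherwise. The second half of Theorem \ref{T:Nadel} shows that $\DR\Xi_\Delta\cM\otimes E\,[1-r]$ has no hypercohomology in negative degrees.
\end{proof}

\end{document}
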